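\documentclass[3p,times]{elsarticle}

\usepackage{amsmath,amssymb}

\newcommand{\ep}{\epsilon}
\newcommand{\tF}{\widetilde F}

\begin{document}

\begin{frontmatter}

\title{Exact relations between dynamical quark masses, meson masses\\
and the Goldstone boson in two-dimensional QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar part of the gauge invariant quark Green's function is known to
solve the bound state equation of QCD for massless quarks at zero total
momentum. In two dimensions and at large $N_c$, we extend this connection
to all quark masses and all mesons: the spectral data of the Green's
function and of the bound states obey one system of equations, with
different parameters. The residues can be eliminated from it exactly. The
dynamical quark masses and the meson masses then each satisfy closed
equations of the Bethe ansatz type, the residues are explicit products over
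the masses, and the scalar and vector parts of the Green's function, like
the scalar and pseudoscalar correlators, are tied by a quadratic identity.
The gauge invariant wave function of the Goldstone boson is obtained for
every total momentum in terms of the dynamical quark masses alone.
\end{abstract}

\end{frontmatter}

\section{Introduction} \label{s1}

The link between a dynamically generated fermion mass and a massless
pseudoscalar bound state goes back to Nambu and Jona-Lasinio \cite{NJL}.
In QCD it is usually stated for the gauge dependent quark propagator
\cite{MRT}. Sazdjian gave it a gauge invariant form \cite{S15}: for
massless quarks, the anticommutator of $\gamma_5$ with the gauge invariant
quark Green's function obeys the bound state equation at zero total
momentum. His explicit example is two-dimensional QCD at large $N_c$.
There the Green's function is built from infinitely many dynamical masses
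$M_n$ and weights $b_n$, which satisfy three coupled sets of equations
that were solved numerically \cite{S10}.

The mesons of that theory are described by the 't~Hooft equation
\cite{tH,CCG}. Its commutator algebra has provided many exact relations,
especially for heavy quarks \cite{BU}. Fateev, Lukyanov and Zamolodchikov
reduced it to a Baxter difference equation \cite{FLZ}, and their method was
extended to general quark masses \cite{AK,LM,ALM} and to a background
electric field \cite{AKM}. The identities for spectral determinants on
which it rests have recently been proved \cite{BGKT} (see also
\cite{LSS}). In that approach, spectral sums and asymptotic expansions are
extracted from auxiliary Baxter functions, constructed as series in the
spectral parameter or its inverse.

The relation of Ref.~\cite{S15} between these two problems concerns one
state, one value of the quark mass and one value of the momentum. Our
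purpose is to go beyond these three restrictions in the two-dimensional
theory. We show that, for arbitrary quark masses, the Green's function and
the whole meson spectrum obey the same system, Eq.~(\ref{dz}), and we
integrate that system. The outcome consists of equations that contain only
the masses, Eqs.~(\ref{bq}) and (\ref{bm}); formulas for all the residues,
Eq.~(\ref{res}); two quadratic identities, Eqs.~(\ref{qq}) and (\ref{qm});
and the Goldstone boson wave function at any momentum, Eqs.~(\ref{phi2})
and (\ref{LL}). To our knowledge, neither the mass equations nor the
residue formulas nor the identity between the correlators have been given
before. The four-dimensional statement of Ref.~\cite{S15} is left as it
stands.

\section{Gauge invariant quark Green's function} \label{s2}

We work at $N_c=\infty$, denote the string tension by $\sigma$, and put
\begin{equation}
\beta^2=\frac{2\sigma}{\pi},\qquad \ep_n=(-1)^{n+1}\quad(n=1,2,\ldots).
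\end{equation}
For given $n$, a primed sum runs over the indices $k$ with $\ep_k=-\ep_n$.

Let $U(x_2,x_1)$ be the Wilson line along the straight segment from $x_1$
to $x_2$. With $x=x_1-x_2$ and $r=\sqrt{-x^2}$, the Green's function of a
quark of mass $m\ge0$ is
\begin{equation} \label{S}
S(x)=-\frac{1}{N_c}\langle\overline\psi(x_2)U(x_2,x_1)\psi(x_1)\rangle
=\frac{1}{2\pi}\Big(\frac{i\gamma\cdot x}{r}\,\tF_1(r)+\tF_0(r)\Big).
\end{equation}
We take the following results from Ref.~\cite{S10}, Sec.~3. The two
invariant functions are
\begin{equation} \label{F}
\tF_1(r)=\frac{\pi}{2\sigma}\sum_n b_ne^{-M_nr},\qquad
\tF_0(r)=\frac{\pi}{2\sigma}\sum_n \ep_nb_ne^{-M_nr},
\end{equation}
where $b_n>0$ and $0<M_1<M_2<\cdots\to\infty$, also for $m=0$. The short
distance behavior is the free one, $r\tF_1(r)\to1$. The parameters satisfy,
for every $n$,
\begin{equation} \label{srq}
{\sum_k}'\frac{b_k}{(M_k-M_n)^2}=M_n-\ep_nm,\qquad
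2{\sum_k}'\frac{b_k}{(M_k-M_n)^3}=1.
\end{equation}
These are Eqs.~(3.11) and (3.12) of that paper. Its third set of equations
will not be needed.

Equations (\ref{srq}) have a simple meaning in the complex plane. Given
levels $0<e_1<e_2<\cdots\to\infty$, weights $c_n>0$ with
$\sum_nc_n/e_n^2<\infty$, real constants $d_\pm$, and a function $\rho(z)$
equal either to $1$ or to $z$, define
\begin{equation} \label{h}
h_\pm(z)=d_\pm-z+\rho(z)\sum_{\ep_k=\pm1}\frac{c_k}{(e_k-z)^2}.
\end{equation}
With the choice
\begin{equation} \label{dq}
e_n=M_n,\qquad c_n=b_n,\qquad \rho(z)=1,\qquad d_\pm=\mp m,
\end{equation}
the summability condition follows from the first of Eqs.~(\ref{srq}) for
$n=1,2$, and the two equations become
\begin{equation} \label{dz}
h_{-\ep_n}(e_n)=0,\qquad h'_{-\ep_n}(e_n)=0\qquad(n=1,2,\ldots).
\end{equation}
Each of the two functions thus has a double zero wherever the other has a
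double pole.

\section{Bound state wave functions} \label{s3}

We next show that the mesons also obey Eq.~(\ref{dz}). For quark masses
$m_1,m_2>0$, the squared meson masses $s_n$ are the eigenvalues of the
't~Hooft operator $H$. This is the self-adjoint operator on $L^2(0,1)$
defined by the form
\begin{equation} \label{form}
\langle g,Hf\rangle=\int_0^1\! d\xi\,Vgf+\frac{\beta^2}{2}
\int_0^1\!\!\int_0^1\! d\xi\,d\xi'\,
\frac{[g(\xi)-g(\xi')][f(\xi)-f(\xi')]}{(\xi-\xi')^2},\qquad
V=\frac{m_1^2}{\xi}+\frac{m_2^2}{1-\xi},
\end{equation}
all functions being real. Its spectrum is discrete \cite{FT} and
nondegenerate \cite{LSS}, $0<s_1<s_2<\cdots\to\infty$, and the normalized
eigenfunctions $\varphi_n$ are complete. In our numbering, odd $n$ are
pseudoscalars and even $n$ are scalars.

We use the relations of Callan, Coote and Gross \cite{CCG}, collected in
Eqs.~(8)--(14) of Ref.~\cite{BU}. The parity relation and the integrated
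eigenvalue equation read
\begin{equation} \label{par}
a_n\equiv m_1\int_0^1\! d\xi\,\frac{\varphi_n}{\xi}
=\ep_nm_2\int_0^1\! d\xi\,\frac{\varphi_n}{1-\xi},\qquad
\nu_n\equiv\int_0^1\! d\xi\,\varphi_n=(m_1+\ep_nm_2)\frac{a_n}{s_n}.
\end{equation}
The coupling of the state $n$ to the pseudoscalar or scalar density is
$\sqrt{N_c/\pi}\,a_n$, and its decay constant is
$f_n=\sqrt{N_c/\pi}\,\nu_n$. The bounded antisymmetric operator
$Kf(\xi)=\mathrm{P}\!\int_0^1d\xi' f(\xi')/(\xi'-\xi)$ has a commutator of
rank two with $H$, whose matrix elements give
\begin{equation} \label{HK}
(s_k-s_n)K_{kn}=(1-\ep_k\ep_n)\,a_ka_n.
\end{equation}

From the definitions, $[H,\xi]=-\beta^2K$ and $[K,\xi]f=\int_0^1d\xi' f$.
Since $K$ is bounded, multiplication by $\xi$ preserves the domain of $H$.
For $k\ne n$, the elements $K_{kn}$ and $\xi_{kn}$ vanish when
$\ep_k=\ep_n$, while for opposite parities
\begin{equation} \label{me}
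K_{kn}=\frac{2a_ka_n}{s_k-s_n},\qquad
\xi_{kn}=-\frac{2\beta^2a_ka_n}{(s_k-s_n)^2}.
\end{equation}
No $a_n$ vanishes, for otherwise $\xi\varphi_n$ would be proportional to
$\varphi_n$.

The functions $1/\xi$ and $1/(1-\xi)$ are not square integrable, so we must
justify integrating an eigenfunction expansion against them. Let $f$ be in
the domain of $H$ and take $g=f/\sqrt{f^2+\delta^2}$ in Eq.~(\ref{form}).
This is an increasing Lipschitz function of $f$ that vanishes with $f$.
Hence $g$ lies in the form domain and the double integral is nonnegative.
Using $|g|\le1$ and letting $\delta\to0$, we obtain an inequality of Kato's
type,
\begin{equation} \label{kato}
\int_0^1d\xi\,V|f|\le\|Hf\|.
\end{equation}
The eigenfunction expansion of $f$ converges in the norm $\|Hf\|$. It may
therefore be integrated term by term against $1/\xi$ and $1/(1-\xi)$.

We integrate the expansion of $\xi\varphi_n$ against $m_1/\xi$, and that of
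$(1-\xi)\varphi_n$ against $\ep_nm_2/(1-\xi)$. Equations (\ref{par}) and
(\ref{me}) give
\begin{equation}
m_1\nu_n=a_n\Big[\xi_{nn}-{\sum_k}'\frac{2\beta^2a_k^2}{(s_k-s_n)^2}\Big],
\qquad
\ep_nm_2\nu_n=a_n\Big[1-\xi_{nn}
-{\sum_k}'\frac{2\beta^2a_k^2}{(s_k-s_n)^2}\Big].
\end{equation}
The unknown $\xi_{nn}$ drops out of the sum of these two equations. A
second relation comes from the diagonal element of $[K,\xi]$, which by
Parseval's identity is $\nu_n^2=-2\sum_kK_{kn}\xi_{kn}$. Eliminating
$\nu_n$ with Eq.~(\ref{par}) and using $a_n\neq0$, we find
\begin{equation} \label{srm}
{\sum_k}'\frac{4\beta^2a_k^2}{(s_k-s_n)^2}=1-\frac{(m_1+\ep_nm_2)^2}{s_n},
\qquad
2{\sum_k}'\frac{4\beta^2a_k^2}{(s_k-s_n)^3}=\frac{(m_1+\ep_nm_2)^2}{s_n^2}.
\end{equation}
(For a static quark, the analogs of Eq.~(\ref{me}) and of the second sum
rule are in Ref.~\cite{BU}.) Now choose in Eq.~(\ref{h})
\begin{equation} \label{dm}
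e_n=s_n,\qquad c_n=4\beta^2a_n^2,\qquad \rho(z)=z,\qquad
d_\pm=(m_1\mp m_2)^2.
\end{equation}
The sum $\sum_na_n^2/s_n^2$ is finite, because by Eq.~(\ref{kato}) the
$a_n/s_n$ are the components of a bounded linear functional. Equations
(\ref{srm}) state that $h_{-\ep_n}(z)/z$ and its derivative vanish at
$z=s_n$. This is Eq.~(\ref{dz}).

\section{Integration of the common system} \label{s4}

We consider any functions of the form (\ref{h}) that satisfy
Eq.~(\ref{dz}), and introduce
\begin{equation} \label{w}
w(z)=\prod_{k=1}^\infty\frac{1-z/e_{2k-1}}{1-z/e_{2k}}.
\end{equation}
The product converges locally uniformly away from its poles, since
$\sum_k(1/e_{2k-1}-1/e_{2k})\le1/e_1$. We shall prove that
\begin{equation} \label{main}
h_-(z)=C\,w(z)^2,\qquad h_+(z)=\frac{\Delta(z)}{C\,w(z)^2},
\end{equation}
where $C$ is a positive constant and $\Delta$ is a quadratic polynomial
with leading term $z^2$.

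The proof uses a standard variant of Liouville's theorem. Put
$\kappa(z)=|z|/|\mathrm{Im}\,z|$. An entire function $E$ with
$|E(z)|\le A(1+|z|)^p\kappa(z)^4$ is a polynomial of degree at most $p$.
Indeed, on the circle $|z|=R$ one has $|1-z^2/R^2|=2/\kappa(z)$, so that
$|(1-z^2/R^2)^4E(z)|\le16A(1+R)^p$. By the maximum principle, $|E|$ is
bounded by a fixed multiple of $(1+R)^p$ in the disk $|z|\le R/2$, and
Cauchy's estimates give the assertion.

We first consider the product $\Delta=h_+h_-$. For $e>0$, the distance from
$e$ to the line through $0$ and $z$ is $e/\kappa(z)$. Therefore
\begin{equation} \label{bd}
\frac{e}{|e-z|}\le\kappa(z),\qquad
|h_\pm(z)|\le A(1+|z|)\,\kappa(z)^2
\end{equation}
for some constant $A$. By Eq.~(\ref{dz}) all poles cancel in $\Delta$,
which is thus a polynomial of degree at most two. The sums in Eq.~(\ref{h})
tend to zero as $z\to-\infty$, so $h_\pm(z)/(-z)\to1$ and the leading term
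of $\Delta$ is $z^2$.

We next consider $h_-/w^2$, which is also entire by Eq.~(\ref{dz}). Let
$w_N$ be the product of the first $N$ factors in Eq.~(\ref{w}). Its inverse
has the decomposition
\begin{equation}
\frac{1}{w_N(z)}=t_0+\sum_{k=1}^N\frac{t_k\,e_{2k-1}}{e_{2k-1}-z},\qquad
t_k=\Big(1-\frac{e_{2k-1}}{e_{2k}}\Big)
\prod_{j\le N,\ j\ne k}\frac{1-e_{2k-1}/e_{2j}}{1-e_{2k-1}/e_{2j-1}},
\end{equation}
with $t_0=\prod_{j\le N}e_{2j-1}/e_{2j}$. The ordering of the levels makes
every factor positive, and setting $z=0$ shows that $\sum_{k=0}^Nt_k=1$.
Equation (\ref{bd}) then gives $|1/w_N|\le\kappa$, and the same bound holds
for $1/w$. Hence $h_-/w^2$ is a real polynomial of degree at most one. It
is positive for large negative $z$, where $h_->0$. It is also positive at
the points $e_{2k}$, because $c_{2k}>0$, and these points tend to
$+\infty$. It must therefore be a positive constant. This proves
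Eq.~(\ref{main}), with
\begin{equation} \label{C}
C=h_-(0)=\lim_{z\to-\infty}\frac{-z}{w(z)^2}.
\end{equation}

It remains to compare the poles of Eqs.~(\ref{h}) and (\ref{main}). The
double poles give the weights:
\begin{equation} \label{res}
c_n=\frac{e_n^2}{\rho(e_n)}\times
\begin{cases}
\Delta(e_n)/(Cp_n), & n\ \text{odd},\\
Cp_n, & n\ \text{even},
\end{cases}
\qquad
p_n=\lim_{N\to\infty}\prod_{k\le2N,\ k\ne n}
\Big(1-\frac{e_n}{e_k}\Big)^{2\ep_k}.
\end{equation}
In particular, $\Delta(e_n)>0$ for odd $n$. Moreover, by Eq.~(\ref{h}),
$h_{\ep_n}/\rho$ has no residue at $e_n$. The logarithmic derivative of
$(z-e_n)^2h_{\ep_n}/\rho$ thus vanishes there, and Eq.~(\ref{main}) turns
this condition into
\begin{equation} \label{be}
2\sum_{k\ne n}\frac{\ep_k}{e_n-e_k}=
\begin{cases}
\dfrac{\Delta'(e_n)}{\Delta(e_n)}-\dfrac{\rho'(e_n)}{\rho(e_n)},
& n\ \text{odd},\\[3mm]
\dfrac{\rho'(e_n)}{\rho(e_n)}, & n\ \text{even}.
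\end{cases}
\end{equation}
The series is summed in the order of increasing $k$. For $k>n$ it
alternates with decreasing terms, so its remainder is bounded by the first
omitted term.

Equations (\ref{be}) describe the equilibrium of logarithmic charges of
alternating signs on a line. For finitely many charges, such conditions and
their link with the absence of residues in a squared ratio of polynomials
are classical \cite{BC,Lou}.

\section{Quark and meson masses} \label{s5}

Only two coefficients of $\Delta$ remain to be found in each problem. For
the Green's function we introduce the Laplace transforms
\begin{equation}
L_i(q)=\frac{\sigma}{\pi}\int_0^\infty dr\,r\,e^{-qr}\,\tF_i(r)
\qquad(i=0,1).
\end{equation}
Equations (\ref{F}) and (\ref{dq}) give $h_\pm(-q)=q+L_1\pm(L_0-m)$. As
$q\to+\infty$, the condition $r\tF_1\to1$ implies $2qL_1\to\beta^2$, while
$|L_0|\le L_1$. Hence $\Delta(-q)=q^2-m^2+\beta^2+o(1)$, and since $\Delta$
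is a polynomial the remainder is zero:
\begin{equation} \label{qq}
\big[q+L_1(q)\big]^2-\big[m-L_0(q)\big]^2=q^2-m^2+\beta^2.
\end{equation}
(This identity can also be reached by combining Eqs.~(3.9) and (4.5) of
Ref.~\cite{S10}.) By Eq.~(\ref{be}), the dynamical masses satisfy, for
every $m\ge0$,
\begin{equation} \label{bq}
\sum_{k\ne n}\frac{(-1)^{k+1}}{M_n-M_k}=
\begin{cases}
\dfrac{M_n}{M_n^2-m^2+\beta^2}, & n\ \text{odd},\\[3mm]
0, & n\ \text{even}.
\end{cases}
\end{equation}
The weights $b_n$ no longer appear; they are given by Eq.~(\ref{res}). The
whole Green's function is recovered from the masses through
\begin{equation} \label{LL}
L_1=-q+\frac12\Big[\frac{q^2-m^2+\beta^2}{\Omega}+\Omega\Big],\qquad
L_0=m+\frac12\Big[\frac{q^2-m^2+\beta^2}{\Omega}-\Omega\Big],
\end{equation}
where
\begin{equation}
\Omega(q)=C\prod_{k=1}^\infty\Big(\frac{1+q/M_{2k-1}}{1+q/M_{2k}}\Big)^2
\end{equation}
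and $C$ is fixed by $\Omega(q)/q\to1$ as $q\to+\infty$.

For the mesons we expand at the origin. Equation (\ref{dm}) gives
$C=(m_1+m_2)^2$ and $\Delta(0)=(m_1^2-m_2^2)^2$. With Eq.~(\ref{par}),
\begin{equation}
\Delta'(0)=-d_+-d_-+4\beta^2\sum_n(m_1+\ep_nm_2)^2\frac{a_n^2}{s_n^2}
=-2(m_1^2+m_2^2)+4\beta^2\sum_n\nu_n^2.
\end{equation}
The last sum is the squared norm of the constant function $1$. Thus
\begin{equation} \label{Dm}
\Delta(s)=s^2-2(m_1^2+m_2^2-2\beta^2)\,s+(m_1^2-m_2^2)^2.
\end{equation}
This is the K\"all\'en function of $s$, $m_1^2-\beta^2$ and
$m_2^2-\beta^2$, which also occurs in the virial relations of
Ref.~\cite{BGKT}. The eigenvalues of the 't~Hooft equation therefore
satisfy, for all $m_1,m_2>0$,
\begin{equation} \label{bm}
\sum_{k\ne n}\frac{(-1)^{k+1}}{s_n-s_k}=
\begin{cases}
\dfrac{s_n-m_1^2-m_2^2+2\beta^2}{\Delta(s_n)}-\dfrac{1}{2s_n},
& n\ \text{odd (pseudoscalars)},\\[3mm]
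\dfrac{1}{2s_n}, & n\ \text{even (scalars)}.
\end{cases}
\end{equation}
Let $\Pi_P$ and $\Pi_S$ be the correlators of the pseudoscalar and scalar
densities, with derivatives
$\Pi'_{P,S}(s)=(N_c/\pi)\sum_{\ep_n=\pm1}a_n^2/(s_n-s)^2$. The relation
$h_+h_-=\Delta$ reads
\begin{equation} \label{qm}
\Big[s-(m_1-m_2)^2-\frac{8\sigma}{N_c}\,s\,\Pi_P'(s)\Big]
\Big[s-(m_1+m_2)^2-\frac{8\sigma}{N_c}\,s\,\Pi_S'(s)\Big]=\Delta(s).
\end{equation}
Either channel thus determines all the masses and squared couplings of the
other.

The two sets of mass equations are connected by the static limit. Put
$s=m_1^2+2m_1z$ and let $m_1\to\infty$ with $m_2=m$. Then
$\Delta(s)/(4m_1^2)\to z^2-m^2+\beta^2$, and the rescaled levels tend to
the energies of a quark bound to a static source \cite{BU}. The remainder
bound of Sec.~\ref{s4} allows the limit to be taken term by term, and
Eq.~(\ref{bm}), multiplied by $2m_1$, becomes Eq.~(\ref{bq}). This agrees
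with the usual interpretation of the straight Wilson line as a static
quark.

Two checks can be made by hand. For free quarks,
$\Pi_{P,S}=(N_c/4\pi)(s-d_\pm)I(s)$ up to constants, where
$I=\int_0^1d\xi\,[m_1^2(1-\xi)+m_2^2\xi-s\xi(1-\xi)]^{-1}$. The term of
first order in $\sigma$ in Eq.~(\ref{qm}) is then
$2\Delta_0I'+\Delta_0'I=-4$, with $\Delta_0=(s-d_+)(s-d_-)$, which is the
differential equation of this one-loop integral. For $m=0$, Table~1 of
Ref.~\cite{S10} lists $M_n=1.161$, $3.043$, $4.301$, $5.287$, $6.127$,
$6.868$, in units where $\beta^2=2$. For $n=1$, the partial sums in
Eq.~(\ref{bq}) are $0.531$, $0.213$, $0.455$, $0.254$, $0.429$. Repeated
averaging of neighboring values gives $0.347$, and the right-hand side is
also $0.347$.

\section{Ward--Takahashi identities} \label{s6}

We now take two massless flavors and turn to the Goldstone boson at nonzero
momentum. As in Ref.~\cite{S15}, its gauge invariant wave function is
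\begin{equation}
\Phi(P;x_1,x_2)=-\frac{1}{\sqrt{N_c}}
\langle0|T\,\overline\psi_2(x_2)U(x_2,x_1)\psi_1(x_1)|P\rangle .
\end{equation}
In two dimensions the vector and axial-vector currents are dual to each
other, so their two divergences determine the full vertex. Kalashnikova and
Nefediev used this property for the pion vertex in the axial gauge
\cite{KN}. We apply it to the gauge invariant vertex.

Let $\gamma_5=\gamma^0\gamma^1$, $\Lambda_\eta=(1+\eta\gamma_5)/2$ with
$\eta=\pm1$, and $j_\eta^\mu=\overline\psi_1\gamma^\mu\Lambda_\eta\psi_2$.
This current is conserved and obeys $j_\eta^1=\eta j_\eta^0$. Define
\begin{equation}
J_\eta(y)=-\frac{1}{N_c}\langle
\overline\psi_2(x_2)U(x_2,x_1)\psi_1(x_1)\,j_\eta^0(y)\rangle .
\end{equation}
Flavor rotations do not act on the Wilson line. The axial identity of
Ref.~\cite{S15} and its vector counterpart therefore combine into
\begin{equation}
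\Big(\frac{\partial}{\partial y^0}+\eta\frac{\partial}{\partial y^1}\Big)
J_\eta(y)=-\Lambda_\eta S(x)\,\delta^2(y-x_1)
+S(x)\Lambda_{-\eta}\,\delta^2(y-x_2).
\end{equation}
For $k^0\neq\eta k^1$, its Fourier transform is
\begin{equation} \label{J}
\int d^2y\,e^{-ik\cdot y}J_\eta(y)=\frac{i}{k^0-\eta k^1}
\Big[\Lambda_\eta S(x)\,e^{-ik\cdot x_1}
-S(x)\Lambda_{-\eta}\,e^{-ik\cdot x_2}\Big].
\end{equation}

At $N_c=\infty$ the pole comes from the only massless meson, for which
$\varphi_1=1$ and $f_1=\sqrt{N_c/\pi}$ \cite{tH,CCG}. We choose its phase
so that $\langle P|\overline\psi_1\gamma^\mu\gamma_5\psi_2|0\rangle=f_1P^\mu$.
For $P^1=\eta P^0$ this gives $\langle P|j_\eta^0|0\rangle=\eta f_1P^0$, and
the meson contributes to the left-hand side of Eq.~(\ref{J}) the pole
$i\eta f_1\Phi/[2\sqrt{N_c}\,(k^0-\eta k^1)]$. Equating the residues, we
obtain
\begin{equation} \label{phi}
\Phi(P;x_1,x_2)=2\sqrt\pi\,\eta\,
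\Big[\Lambda_\eta S(x)\,e^{-iP\cdot x_1}
-S(x)\Lambda_{-\eta}\,e^{-iP\cdot x_2}\Big],\qquad \eta=P^1/P^0 .
\end{equation}
With $X=(x_1+x_2)/2$ and $\theta=P\cdot x/2$, this is
\begin{equation} \label{phi2}
\Phi=\frac{e^{-iP\cdot X}}{\sqrt\pi}
\Big[(\gamma_5\cos\theta-i\eta\sin\theta)\,\tF_0(r)
+(\eta+\gamma_5)\,\frac{\gamma\cdot x}{r}\,\sin\theta\;\tF_1(r)\Big].
\end{equation}
As $x\to0$, the second term tends to
$-\eta P^0\Lambda_\eta\gamma^0/\sqrt\pi$. This returns the current matrix
element $\eta f_1P^0$ and checks the normalization.

\section{Chiral symmetry breaking} \label{s7}

For $P\to0$, Eq.~(\ref{phi}) reduces to $\Phi=\sqrt\pi\,[\gamma_5,S]_+$,
the relation of Ref.~\cite{S15}. At nonzero momentum the vector part of the
Green's function enters as well. Both parts are given by Eq.~(\ref{LL})
with $m=0$, so the dynamical masses fix the Goldstone boson wave function
completely.

The two parts are not independent. For $m=0$, Eq.~(\ref{qq}) reads
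\begin{equation}
L_0^2=(q+L_1)^2-q^2-\beta^2 .
\end{equation}
The chirally invariant part of the Green's function thus determines the
symmetry breaking part, up to the sign that a discrete chiral rotation
reverses. A vanishing scalar part would require
$L_1=\sqrt{q^2+\beta^2}-q$. This function has branch points at
$q=\pm i\beta$, whereas a spectrum of real masses produces singularities
only at real $q$.

Away from the chiral limit, the would-be Goldstone boson obeys relations
that hold to all orders in the quark mass. For $m_1=m_2=m$,
Eqs.~(\ref{bm}), (\ref{res}) and (\ref{par}) with $n=1$ give
\begin{gather}
\frac{1}{2(s_1-4m^2+4\beta^2)}=\sum_{k\ge2}\frac{(-1)^k}{s_k-s_1},
\label{pm}\\
f_1^2=\frac{N_c}{\pi}\Big(1+\frac{s_1-4m^2}{4\beta^2}\Big)
\prod_{k\ge2}\Big(1-\frac{s_1}{s_k}\Big)^{2(-1)^k}. \label{pf}
\end{gather}
As $m\to0$, the levels tend to those of the massless theory, with $s_1=0$.
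The alternating series again permit term by term limits. Equation
(\ref{pf}) then returns $f_1^2=N_c/\pi$, and Eq.~(\ref{pm}) becomes
$\sum_{k\ge2}(-1)^k/s_k=1/(8\beta^2)$, a spectral sum of the kind studied
in Refs.~\cite{LM,ALM}.

The scope of these results calls for three remarks. First, the meson
results follow from the 't~Hooft equation alone, while those on the Green's
function start from the representation (\ref{F})--(\ref{srq}) of
Ref.~\cite{S10}. Second, we have proved that the masses satisfy
Eqs.~(\ref{bq}) and (\ref{bm}), but not that these equations have only one
ordered solution. They must in any case be supplemented by a normalization,
such as the asymptotic spacing of the levels: for $m_1=m_2=\beta$,
Eq.~(\ref{bm}) is invariant under a common rescaling of the $s_n$. Third,
the commutator (\ref{HK}) and the duality of the currents are properties of
two dimensions, and no extension to four dimensions is claimed.

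\section{Conclusion} \label{s8}

In two-dimensional QCD at large $N_c$, the connection between dynamical
mass generation and the bound state problem extends to every quark mass and
to the whole spectrum. Both problems lead to a pair of functions with
matching double poles and double zeros. That structure forces their product
to be a quadratic polynomial, expresses all residues through the masses,
and leaves closed equations for the masses themselves.

In the chiral limit, the dynamical quark masses determine the gauge
invariant Goldstone boson wave function at every total momentum. The
uniqueness of the solution of the mass equations remains an open question.

\end{document}
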